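\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KL}{\mathrm{KL}}

\title{The minimax rate of sparse Principal Component Analysis\\ with missing observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax risk for estimating an $s$-sparse first principal
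component in dimension $p$ from $n$ sub-gaussian vectors whose entries are
observed independently with probability $\delta$. We assume no incoherence, no
structure on the rest of the covariance matrix and no relation between the
parameters other than $2\le s\le p$. If $\sigma_1>\sigma_2$ are the two leading
eigenvalues and $k=s\log(ep/s)$, the risk is, up to constants and truncation at one,
\[
\frac{\sigma_1\sigma_2}{(\sigma_1-\sigma_2)^2}
\left(\frac{k}{\delta n}+\min\left\{\frac{k}{\delta^2n},\sqrt{\frac{k}{\delta^2n}},\,s\right\}\right)
+e^{-\Theta(\delta^2n)} .
\]
There are three parts. First, for $k\lesssim\delta^2n$ we attain this rate with a
procedure that has no tuning parameter. This improves Lounici's upper bound by the
factor $\sigma_1/\sigma_2$ and removes its logarithmic loss. Second, we attain the
rate in the full range of parameters, without knowing $s$. Third, we prove the
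matching lower bound. For $k\gg\delta^2n$ the rate can be much smaller than the
previously stated lower bound, which therefore does not hold there.
\end{abstract}

\section{Introduction}

Consider a centered random vector $X\in\R^p$ with covariance matrix
\begin{equation}\label{model}
\Sigma=\sigma_1\theta\theta^\top+\sigma_2\Upsilon,\qquad \sigma_1>\sigma_2\ge0,
\end{equation}
in which $\theta$ is a unit vector with at most $s$ nonzero coordinates,
$0\preceq\Upsilon\preceq I_p$ and $\Upsilon\theta=0$. A mask $\omega\in\{0,1\}^p$,
independent of $X$, has i.i.d.\ Bernoulli coordinates with known mean
$\delta\in(0,1]$. The data are $n$ independent copies of $(\omega,Y)$, where
\[
Y^{(j)}=\omega_jX^{(j)},\qquad 1\le j\le p .
\]
We want to estimate $\theta$ in the loss
$\cL(u,\theta)=\|uu^\top-\theta\theta^\top\|_2^2$, the squared Frobenius distance
between projectors. Throughout the paper,
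\[
m=\delta^2n,\qquad L=\log(ep/s),\qquad k=sL,\qquad
\bar\sigma^2=\frac{\sigma_1\sigma_2}{(\sigma_1-\sigma_2)^2}.
\]
Thus $m$ is the expected number of observations in which two given coordinates are
both seen.

With complete data the problem is well understood. The optimal rate is
$\bar\sigma^2k/n$; see \cite{CMW} for Gaussian spiked models, and \cite{BJNP,VL} for
related results and more general covariance matrices. The study of the case
$\delta<1$ was started by Lounici \cite{L}. He used the unbiased matrix of \cite{L14},
\begin{equation}\label{ipw}
\tilde\Sigma=\E_n\Pi(XX^\top),\qquad
\Pi(A)_{jl}=\begin{cases}\delta^{-2}\omega_j\omega_lA_{jl},&j\ne l,\\
\delta^{-1}\omega_jA_{jj},&j=l,\end{cases}
\end{equation}
where $\E_n$ is the average over the sample. For $k\lesssim m$ he proved that an
$l_0$-penalized leading eigenvector of $\tilde\Sigma$, tuned with $\sigma_1$ and
$\sigma_2$, satisfies with probability at least $1-1/p$
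\begin{equation}\label{old}
\cL\le C\,\frac{\sigma_1^2}{(\sigma_1-\sigma_2)^2}\,\frac{s\log(ep)}{\delta^2n}.
\end{equation}
He also stated the lower bound $\bar\sigma^2k/m$. Apart from the logarithm, the two
differ by the factor $\sigma_1/\sigma_2$, which is large precisely when the first
component is pronounced.

Later work has, to our knowledge, left this gap open. Elsener and van de Geer
\cite{EG} reach the order $s\log p/(\delta^2n)$ with a computationally feasible
method, and Park and Zhao \cite{PZ} give rates for a two-step estimator of sparse
principal subspaces. Abdalla \cite{Ab} obtains the optimal rate for estimating
$\Sigma$ itself in spectral norm, but that error does not vanish with $\sigma_2$.
Without sparsity, Zhu, Wang and Samworth \cite{ZWS} find the minimax rate up to
logarithms when the noise coordinates are i.i.d.\ and all coordinates of $X$ have
variance comparable to the noise. They point out that $\tilde\Sigma$ does not give
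exact recovery in the absence of noise, and they restore exact recovery under an
incoherence condition. The results of \cite{CLCPC,YCF,ZCW} also rest on incoherence
and on independent noise coordinates. Neither property is available in
\eqref{model}, and sparse vectors are far from incoherent.

We show that the minimax risk is governed by $\bar\sigma^2\phi$, where
\begin{equation}\label{phi}
\phi=\phi(s)=\frac{k}{\delta n}+\min\left\{\frac km,\sqrt{\frac km},\,s\right\},
\end{equation}
together with a term that is exponentially small in $m$. For $k\le m$ we have
$\phi\asymp k/m$, and the rate is attained by a simple correction of $\tilde\Sigma$.
Put $\hat d_{jl}=\delta^{-2}\E_n[\omega_j(Y^{(l)})^2]$ for $j\neq l$ and
$\hat d_{ll}=\tilde\Sigma_{ll}$, and define
\begin{equation}\label{ratio}
M_{jl}=\begin{cases}
\tilde\Sigma_{jl}\,\tilde\Sigma_{ll}/\hat d_{jl},&\text{if }\tilde\Sigma_{jl}^2>\frac12\tilde\Sigma_{jj}\tilde\Sigma_{ll},\\
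\tilde\Sigma_{jl},&\text{otherwise.}
\end{cases}
\end{equation}
For a strongly correlated pair, $M_{jl}$ is the empirical regression coefficient of
$X^{(j)}$ on $X^{(l)}$ times the empirical variance of $X^{(l)}$. This is the
classical estimator of Anderson \cite{An}, akin to the ratio estimators of survey
sampling \cite{Co}. The matrix $M$ is not symmetric. Its advantage is that the
fluctuations of the signal essentially only rescale its columns, and so do not
move its leading \emph{left} singular vector.

For $k>m$, consistent estimation is still possible if $\sigma_1/\sigma_2$ is large,
and new regimes appear. A perturbation of $\theta$ with squared norm $\epsilon^2$,
spread over many coordinates, is itself a spike of strength $\sigma_1\epsilon^2$.
That spike can be seen in the correlations between the perturbed coordinates, or in
their variances, before it can be seen in their correlations with the rest of the
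signal. This accounts for the terms $\sqrt{k/m}$ and $s$ in \eqref{phi}.

Section \ref{tools} collects notation and tools. The results are stated in Section
\ref{main} and proved in Section \ref{proofs}.

\section{Tools and definitions}\label{tools}

For a vector, $|x|$, $|x|_\infty$ and $|x|_0$ are the Euclidean norm, the sup norm and
the number of nonzero coordinates. We write $x_J$ for its restriction to a set $J$,
and $x_\omega=(\omega_jx_j)_j$. For a matrix, $\|A\|_1$, $\|A\|_2$ and $\|A\|_\infty$
are the nuclear, Frobenius and spectral norms. The orthogonal projector onto a
subspace $V$ is $P_V$. We denote by $\sin(u,v)$ the sine of the angle between the lines
$\R u$ and $\R v$, so that $\cL(u,v)=2\sin^2(u,v)$ for unit vectors. As usual,
$\|U\|_{\psi_2}=\inf\{t>0:\E e^{U^2/t^2}\le2\}$ and
$\|X\|_{\psi_2}=\sup_{|u|=1}\|\langle X,u\rangle\|_{\psi_2}$.

We work under the distributional assumption of \cite{L}.

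\begin{assumption}\label{subg}
For all $u\in\R^p$, $\ c_1\|\langle X,u\rangle\|_{\psi_2}^2\le\E\langle X,u\rangle^2$.
\end{assumption}

Gaussian vectors satisfy it with $c_1=3/8$. Let $\cP=\cP(s,\sigma_1,\sigma_2)$ be the
class of centered laws that satisfy \eqref{model} and Assumption \ref{subg}. Constants
$C,c>0$, including those implicit in $\lesssim$ and $\asymp$, depend only on $c_1$.
All maximizers and selections below are defined by semialgebraic conditions and are
taken to be measurable. Note that $k$ and $\phi$ are nondecreasing in $s$, so
$k\ge\log(ep)$.

\medskip\noindent\textbf{Factor representation.}
We call $X$ a \emph{$(\theta,\rho)$-factor vector} if $X=\xi\theta+W$, where
$\theta\in\R^p$ is deterministic and
\[
\E\xi^2=1,\quad \E\xi W=0,\quad N:=\E WW^\top\preceq\rho I_p,\quad
\|\xi\|_{\psi_2}^2\le\frac1{c_1},\quad \|W\|_{\psi_2}^2\le\frac\rho{c_1}.
\]
We do not assume that $\xi$ and $W$ are independent. The property is preserved by
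enlarging $\rho$, by passing to a subset of coordinates, and by rescaling (with
$\theta$ and $\rho$ changed accordingly). If the law of $X$ is in $\cP$ and $\sigma_1=1$,
it holds with $\xi=\langle X,\theta\rangle$ and $\rho=\sigma_2$, and then $N\theta=0$.
For a factor vector we split
\begin{equation}\label{split}
\tilde\Sigma=\Theta+N+H,\qquad H=F+F^\top+(\tilde N-N),
\end{equation}
with $\Theta=\E_n\Pi(\xi^2\theta\theta^\top)$, $F=\E_n\Pi(\xi\theta W^\top)$ and
$\tilde N=\E_n\Pi(WW^\top)$.

\begin{lemma}\label{bern}
Let $A,A'$ be random vectors with $(A,A')$ independent of $\omega$. Let $x,y$ be unit
vectors, $U=x^\top\Pi(AA'^\top)y$ and $b=\|A\|_{\psi_2}\|A'\|_{\psi_2}$. Then
$\E U^2\lesssim b^2/\delta^2$, and for $t>0$ and $q\ge1$,
\[
\P\Big(|\E_nU-\E U|>Cb\big(\sqrt{t/m}+t/m\big)\Big)\le2e^{-t},\qquad
\|\E_nU-\E U\|_{L_q}\lesssim b\big(\sqrt{q/m}+q/m\big).
\]
For $U=\Pi(AA'^\top)_{jl}$ one may take $b=\|A^{(j)}\|_{\psi_2}\|A'^{(l)}\|_{\psi_2}$.
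If moreover $j=l$, one may replace $m$ by $\delta n$.
\end{lemma}

We shall also use the following standard facts.
\begin{enumerate}
\item[(F1)] $\|\max_{i\le D}|U_i|\|_{L_q}\le e\max_{i\le D}\|U_i\|_{L_{q+\log D}}$.
\item[(F2)] The unit sphere of $\R^r$ has a subset of at most $9^r$ points over which
$\max|x^\top Ax|\ge\|A\|_\infty/2$ for every symmetric $A$ \cite[Chapter 4]{Ve}.
\item[(F3)] If $Q\ge r$, then $Q$ polynomials of degree at most two in $r$ real variables
have at most $(16eQ/r)^r$ sign patterns (Warren's theorem; see \cite{GJ}).
\item[(F4)] If a class of events has at most $D$ traces on any $Q$ points, then with
probability at least $1-8De^{-Q/512}$ all its empirical frequencies in an i.i.d.\ sample of
size $Q$ are within $1/4$ of their expectations \cite[Theorem 12.5]{DGL}.
\item[(F5)] If $D\ge2$ and $\KL(P_i,P_0)\le\frac1{32}\log D$ for $1\le i\le D$, then any
test between $P_1,\dots,P_D$ errs with probability at least $1/4$ under one of them.
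This follows from Fano's inequality for $D\ge4$ and from Pinsker's inequality for
$D\le3$; see \cite[Chapter 2]{Ts}.
\end{enumerate}

\section{Main results for sparse PCA with missing observations}\label{main}

\subsection{A data-driven procedure}

We begin with the deviations of the matrix \eqref{ratio}. Below,
$\epsilon_0\in(0,1/20]$ is the absolute constant of Lemma \ref{det}, and $C_*\ge1$ is
large enough in terms of $c_1$.

\begin{prop}\label{propM}
Let the law of $X$ be in $\cP(s,1,\rho)$ and let $m\gtrsim\log(ep)$, with a large enough
implicit constant. We can write
\[
M=\Sigma+\theta h^\top+H+R,
\]
and there is an event $\cE$ with $\P(\cE^c)\le e^{-cm}\wedge(4p)^{-1}$, such that
$|h|\le\epsilon_0$ on $\cE$ and, for $1\le q\le m$,
\[
\big\||h|^2\big\|_{L_q}\lesssim\frac qm,\qquad
\big\|\|R\|_\infty^2\one_{\cE}\big\|_{L_q}\lesssim\rho\,\frac{sq+\log(ep)}m .
\]
\end{prop}

The only error that does not vanish with $\rho$ is $\theta h^\top$, and its range is
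spanned by $\theta$.

Our procedure is as follows. Split the sample into two halves, and let $M$ and $M'$
be the corresponding matrices \eqref{ratio}. For
$r\in\{1,2,4,\dots,2^{\lceil\log_2p\rceil}\}$, let $(\hat x_r,\hat y_r)$ maximize
$x^\top My$ over the unit vectors with $|x|_0,|y|_0\le r$. Then let
\begin{equation}\label{est}
(\hat\theta,\hat y)\in\operatorname*{argmax}\big\{x^\top M'y:\ x,y\in\{\pm\hat x_r\}_r\big\}.
\end{equation}
Selection on a second half of the sample was used for complete data in \cite{CMW}.

\begin{theorem}\label{th1}
Let the law of $X$ be in $\cP$ and let $\delta^2n\ge C_*\log(ep)$. The estimator \eqref{est}
satisfies
\[
\E\,\cL(\hat\theta,\theta)\le C\,\frac{\sigma_1\sigma_2}{(\sigma_1-\sigma_2)^2}\,
\frac{s\log(ep/s)}{\delta^2n}+Ce^{-c\delta^2n}.
\]
Moreover, $\cL(\hat\theta,\theta)\le C\bar\sigma^2s\log(ep)/(\delta^2n)$ with probability at
least $1-1/p$.
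\end{theorem}

\begin{enumerate}
\item The second bound is \eqref{old} multiplied by $\sigma_2/\sigma_1$. In particular,
recovery is exact when $\sigma_2=0$, for every $\theta$. The first bound shows that
adaptation to $s$ costs no logarithmic factor.
\item The procedure uses none of $s,\sigma_1,\sigma_2,c_1$. The data-driven procedure of
\cite{L} requires $\Sigma$ to have small effective rank; no such condition is needed here.
\item The condition on $n$ excludes only cases in which \eqref{old} is at least of constant
order. By Theorem \ref{th3} below, the rate is optimal whenever $2\le s$ and $k\le m$.
\end{enumerate}

\subsection{Upper bound in the full range of parameters}

To go beyond $k\le m$ we use two further procedures. The first finds $\theta$ within a
subspace that nearly contains it. It is a stochastic power iteration of Oja's type
\cite{Oj} with a control variate, in the spirit of augmented inverse probability
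weighting \cite{RRZ} and of variance-reduced PCA \cite{Sh}.

\begin{prop}\label{propV}
There is $c_2>0$ with the following property. Let $X$ be a $(\theta,\rho)$-factor vector with
$1/8\le|\theta|^2\le1$ and $\rho>0$. Let $V\neq\{0\}$ be a subspace with $\rho\dim V\le c_2$.
Some estimator $\hat u$, which depends on $V$, $\rho$, $\delta$ and $c_1$, satisfies
\[
\E\sin^2(\hat u,\theta)\lesssim\dist^2(\theta,V)+|N\theta|^2+\frac\rho m
+\rho\dim V\Big(\frac{|\theta|_\infty^2}m+\frac1{\delta n}\Big)+e^{-cm}.
\]
\end{prop}

The second handles coordinates that are below the noise level. It is a
median-of-means tournament \cite{LM} with the selection rule of Le Cam and Birg\'e
\cite{Bi}, analyzed through Vapnik--Chervonenkis theory as in \cite{De}.

\begin{prop}\label{propT}
There is $C_2\ge1$ with the following property. Let $X$ be a $(\theta,\rho)$-factor vector in
dimension at most $s_0e^L$, where $L\ge1$ and $\rho>0$. Suppose that $|\theta|\le1$,
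$|\theta|_0\le s_0$ and $|\theta|_\infty^2\le\rho$. Let the integer $Q$ satisfy
$C_2s_0L\le Q\le n/C_2$. Some estimator $\hat v$, which depends on $s_0$, $Q$, $\rho$ and
$\delta$, satisfies
\[
\dist^2(\theta,\R\hat v)\lesssim\rho\big(1+\sqrt{Q/m}\big)
\]
with probability at least $1-8e^{-cQ}$.
\end{prop}

We sort the coordinates by their empirical variances, as in \cite{JL}, and group them
into blocks. On each block one of the two propositions estimates the direction of
$\theta$. Proposition \ref{propV} then combines these directions. This gives our main
result.

\begin{theorem}\label{th2}
For all $n,p\ge1$, $\delta\in(0,1]$ and $\sigma_1>\sigma_2\ge0$, there is an estimator
$\tilde\theta$, which depends on $\sigma_1,\sigma_2,\delta,c_1$ but not on $s$, such that for every
$1\le s\le p$,
\[
\sup_{\cP(s,\sigma_1,\sigma_2)}\E\,\cL(\tilde\theta,\theta)\le
C\big(\bar\sigma^2\phi(s)+e^{-c\delta^2n}\big).
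\]
\end{theorem}

\subsection{Information theoretic lower bounds}

\begin{theorem}\label{th3}
Let $2\le s\le p$ and $c_1\le3/8$. There is an absolute constant $c>0$ such that the following
hold for all $n$, $\delta$, $\sigma_1>\sigma_2\geq 0$ and every estimator $u$.
\begin{enumerate}
\item[(a)] Under some Gaussian law in $\cP$, we have
$\cL(u,\theta)\ge c\min\{1,\bar\sigma^2\phi\}$ with probability at least $1/4$.
\item[(b)] Under some law in $\cP$, we have $\E\,\cL(u,\theta)\ge\frac12e^{-\delta^2n}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For $2\le s\le p$, $c_1\le3/8$ and all values of the other parameters,
\[
c\min\big\{1,\ \bar\sigma^2\phi+e^{-\delta^2n}\big\}\le\inf_u\sup_{\cP}\E\,\cL(u,\theta)
\le C\min\big\{1,\ \bar\sigma^2\phi+e^{-c\delta^2n}\big\}.
\]
\end{corollary}

There are four regimes:
\[
\phi\asymp\begin{cases}
k/(\delta^2n),&k\le\delta^2n,\\
\sqrt{k/(\delta^2n)},&\delta^2n\le k\le n\text{ and }L\le s\delta^2n,\\
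s+k/(\delta n),&\delta^2n\le k\le n\text{ and }L\ge s\delta^2n,\\
k/(\delta n),&k\ge n.
\end{cases}
\]

\begin{remark}
Theorem 3 of the arXiv version of \cite{L} states the lower bound $\bar\sigma^2k/m$ whenever
$2\bar\sigma^2k\le m$, and argues with Gaussian observations. For such observations the
statement fails in part of this range. Take $s=p=n=m^3$, $\delta=1/m$ and
$\sigma_2/\sigma_1=m^{-3}$ with $m\to\infty$. Then $\bar\sigma^2k/m\asymp m^{-1}$, whereas
Theorem \ref{th2} gives a risk $O(m^{-2})$. The hypotheses used in \cite{L} have different
diagonals, so the divergence per observation between them cannot be $O(\delta^2)$ as
$\delta\to0$. We use hypotheses with equal diagonals, and recover the stated bound for
$k\le m$. This includes the case $s=2$, which was left open in \cite{L}.
\end{remark}

\begin{remark}
We do not determine the constant in the exponent. The estimator of Theorem \ref{th2}, like
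the one in \eqref{old}, uses $\sigma_1$ and $\sigma_2$; adaptation to them is proved only in
Theorem \ref{th1}. We make no claim of computational efficiency.
\end{remark}

\section{Proofs}\label{proofs}

By rescaling we take $\sigma_1=1$, and we put $\rho=\sigma_2$ and $g=1-\rho$, so that
$\bar\sigma^2=\rho/g^2$. The loss is at most $2$, so in the proofs of Theorems \ref{th1},
\ref{th2} and Proposition \ref{propV} we may assume that $m$ exceeds a large constant.
Dividing $n$ by a fixed number changes $m$ and $\phi$ by bounded factors. We may therefore
assume, when convenient, that we have two or three independent samples of size $n$.

\subsection{Proof of Lemma \ref{bern}}

We have $U=\delta^{-2}A^\top\Omega A'$, where $\Omega_{jl}=\omega_j\omega_lx_jy_l$ for $j\ne l$ and
$\Omega_{jj}=\delta\omega_jx_jy_j$. We use decoupling. If $J$ is a uniformly random subset of
the coordinates, the off-diagonal part of $\Omega$ equals
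$4\E_J[(x_\omega)_J(y_\omega)_{J^c}^\top]$. By the Cauchy--Schwarz inequality,
\[
\|\Omega\|_1\le4\big(\E_J|(x_\omega)_J|^2|(y_\omega)_{J^c}|^2\big)^{1/2}+\delta
=2\Big(\sum_{j\ne l}\omega_j\omega_lx_j^2y_l^2\Big)^{1/2}+\delta .
\]
Hence $\|\Omega\|_1\le3$ and $\E\|\Omega\|_1^2\le9\delta^2$. Given $\omega$, the singular value
decomposition of $\Omega$ gives $\|A^\top\Omega A'\|_{L_a}\le Cab\|\Omega\|_1$. Therefore
\[
\E|U|^a\le a!\,\delta^2(Cb/\delta^2)^a\qquad\text{for all integers }a\ge2 .
\]
Bernstein's inequality under moment conditions \cite[Proposition 2.9]{Ma} gives the tail
bound, and integration gives the $L_q$ bound. For the $(j,l)$ entry, replace $A$ and $A'$ by
$A^{(j)}e_j$ and $A'^{(l)}e_l$. For $j=l$ we have directly
$\E|U|^a\le a!\,\delta(Cb/\delta)^a$. \qed

\subsection{Proof of Proposition \ref{propM}}

Let $d_j=\Sigma_{jj}$. Coordinates with $d_j=0$ vanish almost surely and can be discarded.
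Put $\Lambda_l=\tilde\Sigma_{ll}/d_l$, $h_l=(\Lambda_l-1)\theta_l$ and
\[
\zeta_{jl}=\max\Big\{\frac{|\tilde\Sigma_{jl}-\Sigma_{jl}|}{\sqrt{d_jd_l}},\
\Big|\frac{\hat d_{jl}}{d_l}-1\Big|,\ |\Lambda_l-1|\Big\},\qquad
\zeta=\max_{j,l}\zeta_{jl},\qquad \cE=\{\zeta\le\epsilon_0\}.
\]
Lemma \ref{bern} applies to the three terms; for the second, take $A=X^{(l)}e_j$ and
$A'=X^{(l)}e_l$. With (F1) we obtain
\[
\P(\cE^c)\le6p^2e^{-cm},\qquad \|\zeta_{jl}^2\|_{L_q}\lesssim\frac qm,\qquad
\|\zeta^2\|_{L_q}\lesssim\frac{q+\log(ep)}m .
\]
The claims on $\cE$ and $h$ follow. By \eqref{split}, the remainder $R$ has the two expressions
\begin{equation}\label{twoR}
R_{jl}=M_{jl}-\theta_j\theta_l\Lambda_l-N_{jl}-H_{jl}
=(M_{jl}-\tilde\Sigma_{jl})+(\Theta_{jl}-\theta_j\theta_l\Lambda_l).
\end{equation}
Let $\mathcal T=\{j:\theta_j^2>20\rho\}$. We work on $\cE$.

\emph{Entries in $\mathcal T\times\mathcal T$.} Here $|N_{jl}|\le|\theta_j\theta_l|/20$ and
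$d_j\le1.05\,\theta_j^2$. Thus $|\Sigma_{jl}|\ge0.9\sqrt{d_jd_l}$, and the first case of
\eqref{ratio} applies. With $\beta=\Sigma_{jl}/d_l$ and
$Z_{jl}=\tilde\Sigma_{jl}-\beta\hat d_{jl}$, we get
\[
M_{jl}=\Sigma_{jl}\Lambda_l+Z_{jl}\tilde\Sigma_{ll}/\hat d_{jl},\qquad\text{so}\qquad
|R_{jl}|\le\rho\zeta_{jl}+2|Z_{jl}|+|H_{jl}| .
\]
We have $Z_{ll}=0$. For $j\ne l$, $Z_{jl}$ is the empirical mean of the centered variable
$\delta^{-2}\omega_j\omega_l(X^{(j)}-\beta X^{(l)})X^{(l)}$. Since $\beta$ is the regression
coefficient,
\[
d_l\,\E(X^{(j)}-\beta X^{(l)})^2\le d_l\,\E\Big(W^{(j)}-\frac{\theta_j}{\theta_l}W^{(l)}\Big)^2
\le1.05\,\rho(\theta_j^2+\theta_l^2).
\]
By Assumption \ref{subg}, Lemma \ref{bern} and $\rho\le\theta_j^2$, it follows that
$\|R_{jl}^2\one_\cE\|_{L_q}\lesssim\rho(\theta_j^2+\theta_l^2)q/m$. The sum of these bounds over
$\mathcal T\times\mathcal T$ is at most $C\rho sq/m$.

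\emph{Other entries.} If $M_{jl}\ne\tilde\Sigma_{jl}$, then $|\Sigma_{jl}|\ge\frac12\sqrt{d_jd_l}$ and
$|M_{jl}-\tilde\Sigma_{jl}|\le4|\Sigma_{jl}|\zeta_{jl}$. The second expression in \eqref{twoR} gives
\[
|R_{jl}|\le|\Theta_{jl}-\theta_j\theta_l|+5|\theta_j\theta_l|\zeta_{jl}+4\zeta\,\Gamma_{jl},\qquad
\Gamma_{jl}=|N_{jl}|\,\one\big\{|\Sigma_{jl}|\ge\tfrac12\sqrt{d_jd_l}\big\}.
\]
The squares of the first two terms have $L_q$ norm at most $C\theta_j^2\theta_l^2q/m$, and the sum
of $\theta_j^2\theta_l^2$ outside $\mathcal T\times\mathcal T$ is at most $40\rho s$. For the last term,
\[
\sum_l\Gamma_{jl}\sqrt{d_l}\le\frac2{\sqrt{d_j}}\sum_l|N_{jl}||\Sigma_{jl}|
\le\frac{2\sqrt{(N^2)_{jj}(\Sigma^2)_{jj}}}{\sqrt{d_j}}\le2\sqrt\rho\,\sqrt{d_j}.
\]
Since $\Gamma$ is symmetric, the Schur test gives $\|\Gamma\|_\infty\le2\sqrt\rho$.

Thus $(|R_{jl}|)$ is dominated entrywise by the sum of $4\zeta\Gamma$ and of a nonnegative matrix
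whose squared Frobenius norm has $L_q$ norm at most $C\rho sq/m$. The bound on $R$ follows. \qed

\subsection{Proof of Theorem \ref{th1}}

For a unit vector $x$ let $\ell(x)=1-x^\top\Sigma x$. Then
$g\sin^2(x,\theta)\le\ell(x)\le\sin^2(x,\theta)$; compare the curvature lemma of \cite{VL}.

\begin{lemma}\label{det}
There is an absolute constant $\epsilon_0\in(0,1/20]$ with the following property. Let
$M=\Sigma+\theta h^\top+E$ with $|h|\le\epsilon_0$. Let $\mathcal V=-\mathcal V$ be a set of unit
vectors, let $(x,y)$ maximize $x^\top My$ over $\mathcal V\times\mathcal V$, and let $v\in\mathcal V$.
Suppose that $|w^\top Ew'|\le\kappa$ for all unit vectors $w,w'$ in the span of $x,y,v$. Then
\[
\ell(x)\le C\big(\ell(v)+(\kappa^2+\rho|h|^2)/g\big)
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Changing signs, we may assume that $a=\langle x,\theta\rangle\ge0$ and
$\langle v,\theta\rangle\ge0$. Put $b=\langle y,\theta\rangle$ and $\Delta=1-x^\top\Sigma y$. Since
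$x^\top Ny\le\rho\sqrt{1-a^2}\sqrt{1-b^2}\le\rho(1-ab)$, we have
\[
\Delta\ge g(1-ab)\ge g\max\{1-a,(1-b)/2\}.
\]
Hence $|x-\theta|$ and $|y-\theta|$ are at most $2\sqrt{\Delta/g}$. Also
$|v-\theta|\le\sqrt{2\ell(v)/g}$. From $x^\top My\ge v^\top Mv$ we get
$\Delta\le\ell(v)+(\kappa+|h|)(|x-v|+|y-v|)$, and therefore
\begin{equation}\label{first}
\Delta\le C\big(\ell(v)+(\kappa+|h|)^2/g\big).
\end{equation}
Moreover $2\Delta=\ell(x)+\ell(y)+(x-y)^\top\Sigma(x-y)\ge\ell(x)$. This proves the lemma if
$\rho\ge1/2$.

Let $\rho<1/2$. We may assume that $\ell(v)+\kappa^2\le\epsilon_0^2$, since $\ell\le1$. By
\eqref{first}, $|y-\theta|\le C(\sqrt{\ell(v)}+\kappa+|h|)$, which is at most $1/4$ if $\epsilon_0$ is
small. Hence $\gamma=\langle\theta+h,y\rangle\ge1/2$. Now $My=\gamma\theta+N(y-\theta)+Ey$, so
$x^\top My\ge v^\top My$ implies
\[
\frac\gamma2\big(|x-\theta|^2-|v-\theta|^2\big)\le|x-v|\big(\rho|y-\theta|+\kappa\big).
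\]
As $|x-v|\le|x-\theta|+|v-\theta|$, we conclude that
\[
|x-\theta|\le|v-\theta|+4(\rho|y-\theta|+\kappa)\le C\big(\sqrt{\ell(v)}+\kappa+\rho|h|\big).
\]
It remains to use $\ell(x)\le|x-\theta|^2$.
\end{proof}

We turn to the theorem. Let $\cE,\cE'$ be the events of Proposition \ref{propM} for the two halves.
For $1\le q\le m$ put $\lambda_q=\rho s(L+q)/m$. We claim that
\begin{equation}\label{Lq}
\big\|\cL(\hat\theta,\theta)\one_{\cE\cap\cE'}\big\|_{L_q}\lesssim\lambda_q/g^2 .
\end{equation}
The case $q=1$ gives the first assertion. The case $q=\log(ep)$ and Markov's inequality give the
second. To prove \eqref{Lq} we may assume that $\lambda_q\le1$.

Fix $r$ in the grid with $s\le r\le2s$, and put $r'=p\wedge6s$. For $a=L+q$, H\"older's inequality
gives
\[
\max_{|J|=r'}\|F_{JJ}\|_2^2\le\sum_j(r')^{1-1/a}\Big(\sum_l|F_{jl}|^{2a}\Big)^{1/a}.
\]
By Lemma \ref{bern}, $\|F_{jl}^2\|_{L_a}\lesssim\theta_j^2\rho a/m$. Since $(p/r')^{1/a}\le e$, the
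right-hand side has $L_a$ norm at most $C\lambda_q$. By (F2),
$\max_{|J|=r'}\|(\tilde N-N)_{JJ}\|_\infty$ is at most twice a maximum of $e^{Ck}$ quadratic forms in
$\tilde N-N$. By Lemma \ref{bern} and (F1), its square has $L_q$ norm at most
\[
C\rho^2\Big(\frac{k+q}m+\frac{(k+q)^2}{m^2}\Big)\lesssim\lambda_q .
\]
We apply Lemma \ref{det} with $v=\theta$, $E=H+R$ and
$\kappa=\max_{|J|=r'}\|H_{JJ}\|_\infty+\|R\|_\infty$. With Proposition \ref{propM} this yields
$\|\ell(\hat x_r)\one_\cE\|_{L_q}\lesssim\lambda_q/g$.

Now condition on the first half, and apply Lemma \ref{det} to $M'$ with $v=\hat x_r$. There are at
most $(2+\log_2p)^3$ spans of three candidates. On each of them the norm of the bilinear form $H'$ is at
most three times its largest entry in an orthonormal basis. Each such entry is covered by Lemma
\ref{bern} with $b\lesssim\sqrt\rho$. By (F1) and Proposition \ref{propM}, we can therefore choose
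$\kappa$ with $\|\kappa^2\one_{\cE'}\|_{L_q}\lesssim\lambda_q$. Hence
$\|\ell(\hat\theta)\one_{\cE\cap\cE'}\|_{L_q}\lesssim\lambda_q/g$, and \eqref{Lq} follows from
$\cL\le2\ell/g$. \qed

\subsection{Proof of Proposition \ref{propV}}

Put $b=\dist(\theta,V)$ and $D=\dim V$. We may assume that $b$ is below a small constant.

\emph{Step 1: starting point.} Let $u_0$ maximize $u^\top\tilde\Sigma u$ over the unit vectors of $V$,
with $\tilde\Sigma$ computed on the first half of the sample. Let $v_1,\dots,v_D$ be an orthonormal basis
of $V$. Apply Lemma \ref{bern} to $\Theta_{jl}$, to $e_j^\top Fv_l$ and to $v_j^\top\tilde Nv_l$. The scales
are $C|\theta_j\theta_l|$, $C|\theta_j|\sqrt\rho$ and $C\rho$. Summing the squares, we get for $1\le q\le m$
\[
\big\|\|P_V(\tilde\Sigma-\Sigma)P_V\|_2^2\big\|_{L_q}\lesssim(1+\rho D+\rho^2D^2)\,\frac qm\lesssim\frac qm .
\]
Take for $q$ a small multiple of $m$. With probability at least $1-e^{-cm}$, the matrix
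$P_V\tilde\Sigma P_V$ is then so close to $\theta\theta^\top$ that the angle between $\R u_0$ and $\R\theta$ has
tangent at most $1/10$. We condition on a first half for which this holds.

Put $\lambda=\langle\theta,u_0\rangle$, $\vartheta=\theta/\lambda$, $\xi'=\lambda\xi$ and $u^*=P_V\vartheta$. Then
$X=\xi'\vartheta+W$ and $|\vartheta-u_0|\le1/10$. Hence $u^*$ belongs to the convex set
\[
\mathcal U=\{u\in V:\ \langle u,u_0\rangle=1,\ |u-u_0|\le1/2\}.
\]

\emph{Step 2: a control variate.} Fix $u\in\mathcal U$ and put $h=\vartheta-u$, so that $|h|\le1$. For one
observation define
\[
\nu_j=\sum_{l\ne j}\omega_lu_l^2,\qquad
T_j=\frac{\big(\sum_{l\ne j}u_lY^{(l)}\big)^2}{\nu_j\vee\rho},\qquad
z_j=\big(\Pi(XX^\top)u\big)_j-\delta^{-2}(\omega_j-\delta)u_jT_j .
\]
The vector $z=z(u)$ is observable. Since $T_j$ is independent of $\omega_j$, we have $\E z=\Sigma u$. The
identity
\[
\big(\Pi(uu^\top)u\big)_j=\delta^{-2}\omega_ju_j(\nu_j+\delta u_j^2)
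=\delta^{-2}u_j\big[(\omega_j-\delta)\nu_j+\delta|u_\omega|^2\big]
\]
shows that $z=\delta^{-1}\xi'^2|u_\omega|^2u+e'-e''$, where
\[
e'=\Pi(XX^\top-\xi'^2uu^\top)u,\qquad e''_j=\delta^{-2}(\omega_j-\delta)u_j(T_j-\xi'^2\nu_j).
\]
We claim that
\begin{equation}\label{var}
\E|P_V(e'-e'')|^2\lesssim\delta^{-2}(|h|^2+\mathsf v),\qquad
\mathsf v=\rho+\rho D(|\theta|_\infty^2+\delta).
\end{equation}

To bound $e'$, write
\[
XX^\top-\xi'^2uu^\top=\xi'h(\xi\theta)^\top+\xi'u(\xi'h)^\top+\xi\theta W^\top+WW^\top+W(\xi\theta)^\top .
\]
For a deterministic vector $a$, Lemma \ref{bern} applied to each coordinate gives
$\E|\Pi(\xi aA'^\top)u|^2\lesssim\delta^{-2}|a|^2\|A'\|_{\psi_2}^2$. So the first three terms contribute at
most $C\delta^{-2}(|h|^2+\rho)$. By the same lemma, the fourth contributes at most
$C\delta^{-2}\rho^2D\lesssim\delta^{-2}\rho$. For the fifth and a unit vector $v$,
\[
v^\top\Pi(\xi W\theta^\top)u=\delta^{-2}\xi\sum_j\omega_jv_j\pi_jW^{(j)},\qquad
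\pi_j=\delta\theta_ju_j+\sum_{l\ne j}\omega_l\theta_lu_l .
\]
The variable $\pi_j$ is independent of $\omega_j$. It has mean $\delta\langle\theta,u\rangle$ and variance at
most $\delta|\theta|_\infty^2|u|^2$. Conditioning on $\omega$, we see that the last expression has second moment
at most
\[
C\delta^{-4}\rho\sum_jv_j^2\,\E\omega_j\pi_j^2\lesssim\delta^{-2}\rho(\delta+|\theta|_\infty^2).
\]
We sum this over an orthonormal basis of $V$.

To bound $e''$, write $\sum_{l\ne j}u_lY^{(l)}=\xi'\nu_j+w_j$. Given $\omega$, we have
$\|w_j\|_{L_4}\lesssim\sqrt{\nu_j}\,(|h_\omega|+\sqrt\rho)$. Moreover
\[
|T_j-\xi'^2\nu_j|\le\xi^2(\nu_j\wedge\rho)+2|\xi w_j|+\frac{w_j^2}{\nu_j\vee\rho}.
\]
Since $\nu_j\wedge\rho\le\sqrt{\nu_j\rho}$, and since $\nu_j$ and $|h|$ are bounded, the conditional second
moment of the right-hand side is at most $C(\rho\nu_j+|h_\omega|^2)$. Its expectation is at most
$C\delta(\rho+|h|^2)$. As $T_j-\xi'^2\nu_j$ is independent of $\omega_j$, we get
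$\E|e''|^2\lesssim\delta^{-2}(\rho+|h|^2)$. This proves \eqref{var}.

\emph{Step 3: iteration.} Define the linear map $\mathcal A_uz=P_Vz-\langle z,u_0\rangle u$. It satisfies
\[
\mathcal A_uu=0,\qquad \mathcal A_u\vartheta=u^*-u,\qquad |\mathcal A_uz|\le3|P_Vz| .
\]
Let $m_1\ge1$ be a large constant and $t_*=\lfloor m/(8m_1)\rfloor$. From the second half of the sample take
disjoint batches of sizes
\[
n_t=\Big\lceil\frac{m_1}{\delta^2}+\frac n{8(t_*-t+1)^2}\Big\rceil,\qquad1\le t\le t_* .
\]
These add up to at most $n/2$. Let $\bar z_t$ be the average of $z(u_{t-1})$ over batch $t$. Let $u_t$ be the
projection of $u_{t-1}+\frac12\mathcal A_{u_{t-1}}\bar z_t$ onto $\mathcal U$, and put
$\hat u=u_{t_*}/|u_{t_*}|$.

Condition on $u=u_{t-1}$. Since $\Sigma u=\lambda^2\langle\vartheta,u\rangle\vartheta+Nu$, the conditional mean of
$u+\frac12\mathcal A_u\bar z_t-u^*$ is
\[
\big(1-\tfrac12\lambda^2\langle\vartheta,u\rangle\big)(u-u^*)+\tfrac12\mathcal A_uNu .
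\]
We have $|\langle\vartheta,u\rangle-1|=|\langle\vartheta-u_0,u-u_0\rangle|\le1/20$, so
$\frac12\lambda^2\langle\vartheta,u\rangle\in[1/20,1]$. Also $|Nu|\le C|N\theta|+\rho|h|$ and
$|h|^2=|u-u^*|^2+b^2/\lambda^2$. If $c_2$ is small, the squared norm of the mean is thus at most
$(1-\frac1{25})|u-u^*|^2+C(b^2+|N\theta|^2)$. Because $\mathcal A_uu=0$, \eqref{var} bounds the conditional
variance by $C(|h|^2+\mathsf v)/(\delta^2n_t)$. The projection does not increase the distance to $u^*$. For
large $m_1$, the numbers $a_t=\E|u_t-u^*|^2$ therefore satisfy
\[
a_t\le\big(1-\tfrac1{50}\big)a_{t-1}+C(b^2+|N\theta|^2)+C\mathsf v\,(t_*-t+1)^2/m .
\]
Hence $a_{t_*}\lesssim e^{-cm}+b^2+|N\theta|^2+\mathsf v/m$. Finally,
$\sin^2(\hat u,\theta)\le|u_{t_*}-\vartheta|^2=|u_{t_*}-u^*|^2+b^2/\lambda^2$. \qed

\subsection{Proof of Proposition \ref{propT}}

We may assume that $\theta\ne0$ and, adding zero coordinates if necessary, that the dimension is at least
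$s_0$. Take $Q$ disjoint groups of $\lfloor n/Q\rfloor$ observations, and let
$\tilde\Sigma_1,\dots,\tilde\Sigma_Q$ be their matrices \eqref{ipw}. For $s_0$-sparse unit vectors $v,w$, say
that $w$ \emph{beats} $v$ if $w^\top\tilde\Sigma_aw\ge v^\top\tilde\Sigma_av$ for at least half of the indices
$a$. Put
\[
\mathrm{rad}(v)=\sup\{\sin(v,w):w\text{ beats }v\},
\]
and choose $\hat v$ with $\mathrm{rad}(\hat v)\le\inf_v\mathrm{rad}(v)+\sqrt\rho$.

Let $\bar\theta=\theta/|\theta|$. Fix $v$, and put $\Delta=\bar\theta\bar\theta^\top-vv^\top$ and
$D=D(v)=\dist^2(\theta,\R v)$. Then
\[
\theta^\top\Delta\theta=|\Delta\theta|^2=D,\qquad \|\Delta\|_2\le\|\Delta\|_1\le2 .
\]
The variable $U=\operatorname{tr}(\Delta\,\Pi(XX^\top))$ has mean at least $D-\rho$. With
$\eta_j=\omega_j/\delta-1$, which is centered and has variance at most $1/\delta$,
\[
U=X^\top\Delta X+\sum_j\eta_jX^{(j)}\big(2(\Delta X)^{(j)}-\Delta_{jj}X^{(j)}\big)
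+\sum_{j\ne l}\eta_j\eta_l\Delta_{jl}X^{(j)}X^{(l)} .
\]
Given $X$, terms that involve different sets of the $\eta_j$ are orthogonal. We have
\[
\|X^{(j)}\|_{L_4}^2\lesssim\rho,\qquad
\|(\Delta X)^{(j)}\|_{L_4}^2\lesssim(\Delta\theta)_j^2+\rho|\Delta e_j|^2,\qquad
\E(X^\top\Delta X)^2\lesssim D^2+\rho D+\rho^2 ,
\]
where the first bound uses $|\theta|_\infty^2\le\rho$. Consequently
\[
\E U^2\lesssim D^2+\rho D+\rho^2+\frac{\rho(D+\rho)}\delta+\frac{\rho^2}{\delta^2}\lesssim(D+\rho/\delta)^2 .
\]
The standard deviation of $\operatorname{tr}(\Delta\tilde\Sigma_a)$ is thus at most
$CD\sqrt{Q/n}+C\rho\sqrt{Q/m}$. Take $C_2$ large and put $D_0=C'\rho(1+\sqrt{Q/m})$ with $C'$ large. By
Chebyshev's inequality,
\[
\P\big(v^\top\tilde\Sigma_av\ge\bar\theta^\top\tilde\Sigma_a\bar\theta\big)\le1/8\qquad\text{whenever }D(v)>D_0 .
\]

There are at most $e^{2s_0L}$ supports of size $s_0$. By (F3), the events above, indexed by $v$, have at most
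$e^{2s_0L}(16eQ/s_0)^{s_0}$ traces on $Q$ points. This is at most $e^{Q/1024}$ if $C_2$ is large. By (F4),
with probability at least $1-8e^{-Q/1024}$, each of them occurs in at most $3Q/8$ groups. Then every $v$
with $D(v)>D_0$ is beaten by $\bar\theta$ and does not beat $\bar\theta$. In particular
$|\theta|^2\,\mathrm{rad}(\bar\theta)^2\le D_0$. If $D(\hat v)>D_0$, then
\[
\sin(\hat v,\bar\theta)\le\mathrm{rad}(\hat v)\le\mathrm{rad}(\bar\theta)+\sqrt\rho .
\]
In all cases $D(\hat v)\le2D_0+2\rho$. \qed

\subsection{Proof of Theorem \ref{th2}}

Put $c_0=1/C_*$. The main step concerns known $s$.

\begin{lemma}\label{known}
If $k\ge c_0m$, there is an estimator, depending on $s$, $\rho$, $\delta$ and $c_1$, whose risk over
$\cP(s,1,\rho)$ is at most $C(\rho\phi+e^{-cm})$.
\end{lemma}

\begin{proof}
Here $\phi\asymp k/(\delta n)+\min\{\sqrt{k/m},s\}\gtrsim1$. We may assume that $\rho\phi$ is below a small
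constant. Enlarging $\rho$, which enlarges the class, we may also assume that $\rho\phi\ge e^{-m}$. We use
three samples. From the first two we shall build a subspace $V$ and an event $\mathcal G$ such that
$\P(\mathcal G^c)\le e^{-\delta n}$ and
\begin{equation}\label{goal}
\E\big[\dist^2(\theta,V)\one_{\mathcal G}\big]\lesssim\rho\phi+e^{-cm},\qquad
\dim V\lesssim\phi+\log(1/\rho)\ \text{ on }\mathcal G .
\end{equation}
This implies $\rho\dim V\le c_2$ on $\mathcal G$. It also implies $\dim V\lesssim m\phi$, because
$\log(1/\rho)\le m+\log\phi$. Proposition \ref{propV}, applied to $V$ and the third sample, then proves the
lemma, since $N\theta=0$. (If $V=\{0\}$, any output will do.)

\emph{Step 1: screening.} Let $\hat d_j=\tilde\Sigma_{jj}$ be computed on the first sample, let
$d_j=\Sigma_{jj}$, and let $S$ be the support of $\theta$. For a large constant $C_0$ put
\[
\tau=C_0\rho\Big(1+\frac L{\delta n}\Big),\qquad \cH=\{j:\hat d_j\ge\tau\},\qquad
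\mathcal G=\{|\cH|\le2s\}.
\]
Call $j$ \emph{bad} if either $j\in S$ and $|\hat d_j-d_j|>d_j/4$, or $j\in\cH\setminus S$. Since
$\theta_j^2\le d_j\le\theta_j^2+\rho$, a coordinate that is not bad satisfies
\begin{equation}\label{good}
\theta_j^2\le2\tau\quad\text{if }j\notin\cH,\qquad\qquad
\hat d_j/2\le\theta_j^2\le2\hat d_j\quad\text{if }j\in\cH .
\end{equation}
By the last part of Lemma \ref{bern}, a coordinate $j\in S$ is bad with probability at most
$2e^{-c\delta n}$, and a coordinate $j\notin S$ with probability at most $2e^{-2\delta n-2L}$. As
$pe^{-L}=s/e$, Markov's inequality gives $\P(\mathcal G^c)\le e^{-\delta n}$. Let
\[
\beta=\sum_{j\text{ bad}}(\theta_j^2+\hat d_j).
\]
We have $\|\hat d_j\|_{L_2}\lesssim d_j$, so the Cauchy--Schwarz inequality gives
$\E\beta\lesssim(1+\rho s)e^{-c\delta n}$. Since $n\le(\delta n)^2$,
\begin{equation}\label{beta}
n\,\E\beta\lesssim e^{-cm}+\frac{\rho s}{\delta n}\le e^{-cm}+\rho\phi .
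\end{equation}

Put $C_3=6C_2^2$. Suppose first that $L>\delta n/C_3$ or $\sqrt{k/m}\ge s$. Then $s\lesssim\phi$ and
$s\tau\lesssim\rho\phi$. The space $V=\R^{\cH}$ satisfies $\dist^2(\theta,V)\le2s\tau+\beta$, and \eqref{goal}
follows. From now on we assume that $L\le\delta n/C_3$ and $\sqrt{k/m}<s$. Then
\[
\tau\lesssim\rho,\qquad \phi\asymp k/(\delta n)+\sqrt{k/m}.
\]
We shall form disjoint blocks $J$ of coordinates, estimate on the second sample a direction $\hat v_J$
supported on each block, and let $V$ be the span of these directions. The quantity $\dist^2(\theta,V)$ is then
the sum of the numbers $\dist^2(\theta_J,\R\hat v_J)\le|\theta_J|^2$ and of the $\theta_j^2$ with $j$ in no block.

\emph{Step 2: coordinates in $\cH$.} For each integer $a\ge0$ with $2^a\tau\le2$, cut the level set
$\{j:2^a\tau\le\hat d_j<2^{a+1}\tau\}$ into blocks of size $n$ and at most one smaller block. On $\mathcal G$
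there are at most $2s/n+2+\log_2(1/\rho)$ such blocks. The remaining coordinates of $\cH$ have $\hat d_j>2$, so
they are bad by \eqref{good}, and they contribute at most $\beta$.

For a block $J$ of level $a$, put $\alpha=2^{a+2}\tau|J|$. Obtain $\hat v_J$ by applying Proposition \ref{propV}
to $X_J/\sqrt\alpha$, with the subspace $\R^J$ and the noise level $\rho'=\rho/\alpha$. Note that
$\rho'|J|\le1/(4C_0)\le c_2$. Suppose that $J$ has no bad coordinate. By \eqref{good},
$\theta'=\theta_J/\sqrt\alpha$ satisfies $1/8\le|\theta'|^2\le1$ and $|\theta'|_\infty^2\le1/|J|$. The term
$|N\theta|^2$ of the proposition is at most $\rho'^2$. Multiplying by $|\theta_J|^2\le\alpha$, we get, given the
first sample,
\[
\E\dist^2(\theta_J,\R\hat v_J)\lesssim2^{-a}\rho+\frac\rho m+\frac{\rho|J|}{\delta n}+|\theta_J|^2e^{-cm}.
\]
On $\mathcal G$, the sum over these blocks is at most
\[
C\rho\Big(1+\frac sn+\frac{\log(1/\rho)}m+\frac s{\delta n}\Big)+Ce^{-cm}\lesssim\rho\phi+e^{-cm}.
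\]
Suppose next that $J$ contains a bad coordinate $j$. Its coordinates $l$ that are not bad have
$\theta_l^2\le4\hat d_j$. All such blocks together thus contribute at most $4n\beta$.

\emph{Step 3: coordinates outside $\cH$.} Put
\[
B=\lceil C_3k/n\rceil,\qquad s_0=\lceil4s/B\rceil,\qquad Q=\lceil5C_2k/B\rceil .
\]
Since $L\le n/C_3$, we have $B\le s$. Hence $s_0\le5s/B\le n$ and
\[
C_2s_0L\le Q\le6C_2k/B\le n/C_2,\qquad Q\ge k/B\ge\min\{k,n/(2C_3)\}\gtrsim m .
\]
Independently of the data, partition $\{1,\dots,p\}$ uniformly at random into $B$ classes of size at most
$\lceil p/B\rceil\le s_0e^L$. The blocks $J$ are the intersections of these classes with $\cH^c$. Obtain
$\hat v_J$ by applying Proposition \ref{propT} to $X_J$ with the noise level $2\tau$. Let $s_J$ be the number of
elements of $S$ in the class of $J$. There are three cases.

If $s_J\le s_0$ and $|\theta_J|_\infty^2\le2\tau$, the proposition applies. Given the first sample and the
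partition,
\[
\E\dist^2(\theta_J,\R\hat v_J)\lesssim\rho\sqrt{k/(Bm)}+|\theta_J|^2e^{-cm}.
\]
The sum over at most $B$ blocks is at most $C(\rho\sqrt{Bk/m}+e^{-cm})$, and
$\sqrt{Bk/m}\lesssim\sqrt{k/m}+k/(\delta n)$.

If $s_J\le s_0$ and $\theta_j^2>2\tau$ for some $j\in J$, then $j$ is bad. So $|\theta_J|^2$ is at most $s_0+1$
times the sum of $\theta_l^2$ over the bad $l\in J$. These blocks contribute at most $2n\beta$.

The blocks with $s_J>s_0$ contribute at most $\beta+2\tau\sum_Js_J\one\{s_J>s_0\}$. The variable $s_J$ is
hypergeometric, with mean and variance at most $\mu=2s/B$. On the event $s_J>s_0\ge2\mu$ we have
$s_J\le2(s_J-\E s_J)^2/\mu$. Hence $\E[s_J\one\{s_J>s_0\}]\le2$, and the expected contribution is at most
$\E\beta+4\tau B$.

Finally, $B\lesssim\phi$. Collecting these bounds and using \eqref{beta}, we obtain \eqref{goal}.
\end{proof}

It remains to remove the dependence on $s$. If $k\le c_0m$, then $m\ge C_*\log(ep)$ and $\phi\ge k/m$, so the
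estimator $\hat\theta$ of Theorem \ref{th1} has the required risk. Let $\rho_0$ be a small constant. If
$\rho>\rho_0$, the required bound is trivial for $k>c_0m$, and we take $\tilde\theta=\hat\theta$.

Let $\rho\le\rho_0$. Replacing $\rho$ by $\max\{\rho,e^{-m}/\phi(p)\}$, we may assume that $\rho>0$. For each
integer $a\ge0$ with $2^{-a}\ge\rho\vee e^{-m}$, let $r_a$ be the largest $r\le p$ such that
$\rho\phi(r)\le2^{-a}$, if there is one. On a first sample compute $\hat\theta$, as well as the estimator of Lemma
\ref{known} for each distinct value $r_a$ with $r_a\log(ep/r_a)\ge c_0m$. Let $V$ be the span of these vectors.
Since $\phi(p)\le p\,\phi(1)$,
\[
\dim V\le3+\min\{\log_2(1/\rho),\,2m,\,\log_2p\}.
\]
Hence $\rho\dim V\le c_2$, and $\dim V\lesssim\min\{m,k\}\le m\phi(s)$ for every $s$. Let $\tilde\theta$ be the
estimator of Proposition \ref{propV}, applied to $V$ and a second sample. Then
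\[
\E\,\cL(\tilde\theta,\theta)\lesssim\E\dist^2(\theta,V)+\rho\phi(s)+e^{-cm}.
\]
If $k\le c_0m$, the first term is controlled by $\hat\theta\in V$. If $k>c_0m$, we may assume that
$\rho\phi(s)\le1$. Take the largest admissible $a$ with $2^{-a}\ge\rho\phi(s)$. Then $r_a\ge s$, and
$2^{-a}\lesssim\rho\phi(s)+e^{-m}$ because $\phi(s)\gtrsim1$. Lemma \ref{known} with sparsity $r_a$ gives
$\E\dist^2(\theta,V)\lesssim2^{-a}+e^{-cm}$. \qed

\subsection{Proof of Theorem \ref{th3}}

In this proof all constants are absolute. For (a) we may assume that $\rho>0$.

\emph{A packing.} Put $s'=s-1$ and $p'=p-1$. Consider the vectors of $\R^{p'}$ with exactly $s'$ nonzero
coordinates, all equal to $\pm1/\sqrt{s'}$. For a fixed such $z$ and a uniformly random such $z'$,
\[
\P\big(\langle z,z'\rangle>1/2\big)\le\min\big\{e^{-s'/8},\,(4s'/p')^{s'/2}\big\}.
\]
The first bound is Hoeffding's inequality for the signs. The second holds because the supports must share more
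than $s'/2$ points. A maximal set $\mathcal Z$ of such vectors with pairwise inner products at most $1/2$
therefore has $|\mathcal Z|\ge2$ and $\log|\mathcal Z|\ge ck$.

For $\epsilon^2\le1/2$ put $\theta_z=(\sqrt{1-\epsilon^2},\epsilon z)$. If $z\ne z'$, then
$0\le\langle\theta_z,\theta_{z'}\rangle\le1-\epsilon^2/2$, so $\cL(\theta_z,\theta_{z'})\ge\epsilon^2$. Suppose that we
have Gaussian laws in $\cP$ with principal components $\theta_z$, and that the resulting laws $P_z$ of the data
satisfy $\KL(P_z,P_0)\le c'k$ for some $P_0$ and a small enough $c'$. By (F5), every estimator then has loss at
least $\epsilon^2/4$ with probability at least $1/4$ under some $P_z$. We give two such families.

\emph{First family.} Let $X=\sqrt g\,\xi\theta_z+\sqrt\rho\,\gamma$, where $\xi$ and $\gamma\in\R^p$ are
independent and standard Gaussian. Let $P_0$ be defined in the same way with $e_1$ in place of $\theta_z$.
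Revealing $\xi$ can only increase the divergence, so
\begin{equation}\label{kl1}
\KL(P_z,P_0)\le\frac{\delta n\,g}{2\rho}|\theta_z-e_1|^2\le\frac{\delta n\epsilon^2}\rho .
\end{equation}

\emph{Second family.} Put $\nu=g\epsilon^2$ and assume that $\nu\le\rho s'/4$. Define
\[
\lambda=\rho-\frac\nu{s'(1-\epsilon^2)}\in[\rho/2,\rho],\qquad a=1-\epsilon^2+\lambda\epsilon^2,\qquad
b=(1-\lambda)\epsilon\sqrt{1-\epsilon^2}.
\]
Then $a\ge1/2$ and $0\le b\le2g\epsilon$. Let $O_z$ be the matrix $zz^\top$ with its diagonal set to zero, and put
\[
\Sigma_z=\begin{pmatrix}a&bz^\top\\ bz&\rho I_{p'}+\nu O_z\end{pmatrix},\qquad
\Sigma_0=\begin{pmatrix}a&0\\0&\rho I_{p'}\end{pmatrix}.
\]
All these matrices have the same diagonal. We have $O_zz=(1-1/s')z$ and
$\rho+\nu(1-1/s')=\epsilon^2+\lambda(1-\epsilon^2)$. It follows that the plane spanned by $e_1$ and $(0,z)$ is
invariant under $\Sigma_z$. On this plane $\Sigma_z$ has the eigenvalue $1$, with eigenvector $\theta_z$, and the
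eigenvalue $\lambda$. On the orthogonal complement its eigenvalues belong to $\{\rho-\nu/s',\rho\}$. Thus
$\mathcal N(0,\Sigma_z)\in\cP$ and $\Sigma_z\succeq(\rho/2)I_p$.

Since $t-\log(1+t)\le t^2$ for $t\ge-1/2$, we have
\[
\KL\big(\mathcal N(\mu,\rho I+A),\mathcal N(0,\rho I)\big)\le\frac{|\mu|^2}{2\rho}+\frac{\|A\|_2^2}{2\rho^2}
\qquad\text{if }\rho I+A\succeq(\rho/2)I .
\]
Condition on the mask of one observation. Let $J$ be the set of observed coordinates other than the first.
If $\omega_1=0$, we apply the last inequality with $\mu=0$ and $A=\nu(O_z)_{JJ}$. If $\omega_1=1$, then $X^{(1)}$ has
the same law under $\Sigma_z$ and $\Sigma_0$. We condition on it, and apply the inequality with
\[
\mu=\frac ba\,X^{(1)}z_J,\qquad A=\nu(O_z)_{JJ}-\frac{b^2}a\,z_Jz_J^\top .
\]
This is allowed, because a Schur complement of $\Sigma_z$ is also bounded below by $(\rho/2)I$. Now
$\E\|(O_z)_{JJ}\|_2^2\le\delta^2$ and $\E\,\omega_1|z_J|^4\le\E\,\omega_1|z_J|^2=\delta^2$. Summing over the
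observations gives
\begin{equation}\label{kl2}
\KL(P_z,P_0)\le Cm\Big(\frac{g^2\epsilon^2}\rho+\frac{g^2\epsilon^4}{\rho^2}\Big).
\end{equation}

\emph{Choice of $\epsilon$.} Let $c>0$ be small. If $\rho\ge1/2$, we use the second family with
$\epsilon^2=c\min\{1,\bar\sigma^2k/m\}$. The condition on $\nu$ holds, and \eqref{kl2} is at most $2Cck$. Since
$\phi\le2k/m$, this proves (a).

If $\rho<1/2$, then $\bar\sigma^2\le4\rho$. By \eqref{kl1}, the first family allows
$\epsilon^2=c\min\{1,\rho k/(\delta n)\}$. Put $y=\min\{k/m,\sqrt{k/m},s\}$. The second family allows
$\epsilon^2=c\min\{1,\rho y\}$, because then $\nu\le c\rho s\le\rho s'/4$ and \eqref{kl2} is at most
$Cm(cy+c^2y^2)\le2Cck$. The better of the two choices proves (a).

\emph{Proof of (b).} Let $\xi$ take the values $0$, $\sqrt2$, $-\sqrt2$ with probabilities $1/2$, $1/4$, $1/4$.
Then $\E\xi^2=1$ and $\|\xi\|_{\psi_2}^2=2/\log3<8/3$. So the laws of $\xi\theta_\pm$, with
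$\theta_\pm=(e_1\pm e_2)/\sqrt2$, belong to $\cP$. Consider the event that no observation has $\xi\ne0$ and
$\omega_1=\omega_2=1$. Its probability is $(1-\delta^2/2)^n\ge e^{-\delta^2n}$. By the symmetry of $\xi$, on this
event the data have the same distribution under the two laws. Since $\cL(\theta_+,\theta_-)=2$, we have
$\cL(u,\theta_+)+\cL(u,\theta_-)\ge1$ for every $u$. The two risks thus add up to at least $e^{-\delta^2n}$. \qed

\end{document}
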